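\documentclass[a4paper,11pt,leqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Cvar}{\mathcal{C}_{\mathrm{var}}}
\newcommand{\Cdec}{\mathcal{C}_{\mathrm{decay}}}
\newcommand{\clin}{c_{\mathrm{lin}}}
\newcommand{\cvar}{c_{\mathrm{var}}}
\newcommand{\cdec}{c_{\mathrm{decay}}}
\newcommand{\Vmin}{V_{\min}}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of global convergence towards pushed travelling fronts for parabolic gradient systems}
\author{Claude}
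\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short proof of a theorem of R.~Oliver-Bonafoux and E.~Risler about systems
\[
u_t=-\nabla V(u)+u_{xx}
\]
with a coercive potential $V$. The theorem states that, if the variational speed of a solution lies strictly between the linear spreading speed of a critical point and the speed measuring the decay of the solution towards this point, then the solution invades the critical point through profiles of pushed fronts. Hypotheses and conclusions are unchanged. The proof compares the weighted energies $E_a<0\le E_b$ at two speeds $a<b$, one on each side of the variational speed. The quotient $E_b/|E_a|^{b/a}$ is invariant under translations, and the Cauchy--Schwarz inequality shows that it cannot increase while much energy lies ahead of the leading edge. Compactness follows, and the signs of the energies then force every limit profile to be a pushed front.
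\end{abstract}

\tableofcontents

\section{Introduction and statement of the main result}

The setting and the terminology are taken from \cite{OBR}.

\subsection{System, semi-flow}

The object of study is the system
\begin{equation}\label{pde}
u_t=-\nabla V(u)+u_{xx},\qquad x\in\rr,\quad t\ge0,\quad u(x,t)\in\rr^d,
\end{equation}
for a potential $V\in C^2(\rr^d,\rr)$ such that
\begin{equation}\tag{$\mathrm{H_{coerc}}$}\label{coerc}
\liminf_{|p|\to+\infty}\frac{p\cdot\nabla V(p)}{|p|^2}>0 .
\end{equation}
It generates a global semi-flow on the uniformly local space $H^1_{\mathrm{ul}}(\rr,\rr^d)$. The word \emph{solution} always means an orbit of this semi-flow.

\subsection{Invaded critical point}

Fix a point $e$ of $\rr^d$ satisfying
\begin{equation}\tag{$\mathrm{H_{crit}}$}\label{crit}
\nabla V(e)=0,\qquad V(e)=0,\qquad \Vmin:=\min V<0 .
\end{equation}
Let $\mu_1$ be the least eigenvalue of $D^2V(e)$; it may have any sign. The \emph{maximal linear invasion speed} (or linear spreading speed) of $e$ is
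\[
\clin=2\sqrt{\max(0,-\mu_1)} .
\]

\subsection{Travelling waves/fronts}

For $c>0$, the function $\phi(x-ct)$ satisfies \eqref{pde} exactly when
\begin{equation}\label{ode}
\phi''+c\phi'=\nabla V(\phi).
\end{equation}

\begin{definition}[pushed wave/front invading $e$]
A nonconstant maximal solution $\phi$ of \eqref{ode} is the profile of a \emph{pushed wave} invading $e$ at the speed $c$ if it is defined up to $+\infty$ and
\begin{equation}\label{steep}
\phi(\xi)-e=o(e^{-c\xi/2})\quad\text{as }\xi\to+\infty .
\end{equation}
It is the profile of a \emph{pushed front} if, moreover, it is defined on $\rr$ and there is $V_{-\infty}<0$ such that the distance from $\phi(\xi)$ to the set $\{\nabla V=0\}\cap\{V=V_{-\infty}\}$ tends to $0$ as $\xi\to-\infty$.
\end{definition}

Pushed waves are parametrized by the following case of the strong stable manifold theorem, proved in Appendix~\ref{app}.

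\begin{proposition}[local steep stable manifold]\label{prop:manifold}
Let $c>\clin$. For every small enough $\delta>0$ there is a continuous map $g:\bar B(e,\delta)\to\rr^d$ such that, for $(p,q)\in\bar B(e,\delta)\times\rr^d$, the following are equivalent:
\begin{enumerate}
\item $q=g(p)$;
\item the solution of \eqref{ode} with $(\phi(0),\phi'(0))=(p,q)$ stays in $\bar B(e,\delta)$ for all $\xi\ge0$ and satisfies \eqref{steep}.
\end{enumerate}
Write $\phi_p$ for the maximal solution with data $(p,g(p))$. There is $\lambda>c/2$ such that
\begin{equation}\label{decay}
(p-e)\cdot g(p)\le-\lambda|p-e|^2
\quad\text{and}\quad
|\phi_p(\xi)-e|\le\delta e^{-\lambda\xi}
\end{equation}
for all $p\in\bar B(e,\delta)$ and $\xi\ge0$.
\end{proposition}

For such $c$ and $\delta$, put
\[
\UU=\{p\in\partial B(e,\delta):\ \phi_p\text{ is the profile of a pushed front}\}.
\]

\subsection{Invasion through profiles of pushed fronts}

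\begin{definition}[invasion through profiles of pushed fronts]\label{def:invasion}
A solution $u$ \emph{invades $e$ at the speed $c>\clin$ through profiles of pushed fronts} if there are a radius $\delta$ as in Proposition~\ref{prop:manifold} and a function $\tilde x\in C^1([0,+\infty),\rr)$ with the following properties. The set $\UU$ is nonempty, the point $p(t)=u(\tilde x(t),t)$ lies on $\partial B(e,\delta)$ for large $t$, and, as $t\to+\infty$,
\begin{itemize}
\item[(a)] $\tilde x'(t)\to c$;
\item[(b)] $\dist(p(t),\UU)\to0$;
\item[(c)] $\sup_{y\ge-L}|u(\tilde x(t)+y,t)-\phi_{p(t)}(y)|\to0$ for every $L>0$.
\end{itemize}
\end{definition}

\subsection{Energy in a travelling frame}

For a speed $s>0$, let $H^k_s$ be the space of functions $w\in H^k_{\mathrm{loc}}(\rr,\rr^d)$ whose derivatives of orders $0$ to $k$ are square integrable for the measure $e^{sx}dx$. If $w$ is bounded and $w-e\in H^1_s$, its \emph{energy} at the speed $s$ is the real number
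\[
\EE_s[w]=\int_\rr e^{sx}\Bigl(\frac12|w'|^2+V(w)\Bigr)dx .
\]

\begin{definition}[decay speed, variational invasion speed]
For a solution $u$, let
\begin{align*}
\Cdec&=\{s>0:\text{ for some }t\ge0,\ u(\cdot,t)-e\in H^1_s\},\\
\Cvar&=\{s>0:\text{ for some }t\ge0,\ u(\cdot,t)-e\in H^1_s\text{ and }\EE_s[u(\cdot,t)]<0\},
\end{align*}
and set $\cdec[u]=\sup\Cdec$ and $\cvar[u]=\sup\Cvar$, with $\sup\emptyset=0$.
\end{definition}

Each of these two conditions, once satisfied, holds at all later times (Proposition~\ref{prop:energy}). The two speeds therefore agree with those of \cite{OBR}, which are written there as limits as $t\to+\infty$.

\subsection{Main result}

\begin{theorem}[global convergence towards pushed fronts, {\cite[Theorem~1]{OBR}}]\label{thm}
Assume \eqref{coerc} and \eqref{crit}, and let $u$ be a solution of \eqref{pde} with
\[
\clin<\cvar[u]<\cdec[u].
\]
Then $u$ invades $e$ at the speed $\cvar[u]$ through profiles of pushed fronts.
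\end{theorem}

The statement is due to Oliver-Bonafoux and Risler; the contribution of this article is the proof. It uses no result of \cite{OBR}. The only facts about partial differential equations taken from elsewhere are the standard existence and smoothing properties of Proposition~\ref{prop:standard} and the $L^2$ theory of the linear heat equation.

\subsection{Short historical review}

For scalar equations, convergence towards bistable fronts was obtained by Fife and McLeod \cite{FM}, and convergence towards pushed fronts by Stokes \cite{St} and Rothe \cite{Ro}; see Muratov and Novaga \cite{MN} for cylinders. These works use comparison principles, which systems lack in general.

The family of energies $\EE_s$ was studied systematically by Muratov \cite{Mu}. His paper contains the weighted Poincar\'e inequality, the lower bound on the leading edge provided by a negative energy, the notions behind $\cvar$, and the identity $s\EE_s[\phi]=(s-c)\int e^{sx}|\phi'|^2$ for a pushed front of speed $c$. Convergence proofs based on these energies alone were given by Risler \cite{Ri} and by Gallay and Risler \cite{GR} when $e$ is stable. Gallay and Joly \cite{GJ}, working on damped wave equations, had the idea of bounding the energy normalized at the invasion point, for a speed slightly above the invasion speed. Luo \cite{Lu} carried their method over to pushed fronts, and \cite{OBR} to pushed fronts of parabolic systems. To my knowledge, \cite{OBR} contains the only earlier proof of Theorem~\ref{thm}.

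The proof below keeps Muratov's estimates, the intermediate goal set by Gallay and Joly, and the final passage from subsequences to Definition~\ref{def:invasion}, which goes as in \cite{GR,OBR}. Identity \eqref{virial} is Muratov's identity written for an arbitrary function. It is a weighted form of the classical relation $u_x\cdot u_t=\partial_x(\frac12|u_x|^2-V(u))$, familiar from the study of slow motion \cite{BOS}. Its consequence \eqref{CS} plays the part of the lower bound on the dissipation that \cite[Section~2]{GR} derives from the stability of $e$. I have not seen elsewhere this use of the identity, the quotient of two energies, or the sign argument of Section~\ref{sec:relax}. Together they replace Sections~3.3 to~3.9 of \cite{OBR}, as follows.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{0.50\textwidth}|p{0.40\textwidth}|}
\hline
Step of \cite{OBR} & Counterpart here\\ \hline
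Existence of a mean invasion speed; comparison of several invasion points & Not needed\\ \hline
Differential inequality for the kinetic energy, based on Hessian bounds & Cauchy--Schwarz (Lemma~\ref{lem:virial})\\ \hline
Relaxation along a broken line of frames with varying speeds & Sign argument, with dissipation in one frame (Proposition~\ref{prop:relax})\\ \hline
Control of the left drift of the invasion point; iterated halving of the energy & One differential inequality for a quotient (Proposition~\ref{prop:bound})\\ \hline
\end{tabular}
\end{center}

\section{Preliminaries}

\subsection{Global existence of solutions and regularization}

\begin{proposition}[global existence and bounds]\label{prop:standard}
Every initial condition in $H^1_{\mathrm{ul}}(\rr,\rr^d)$ gives rise to a unique global solution $u$. This solution is bounded on $\rr\times[0,+\infty)$, satisfies Duhamel's formula, and is classical for $t>0$. The functions $u$, $u_x$, $u_{xx}$, $u_t$ are bounded and uniformly continuous on $\rr\times[1,+\infty)$.
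\end{proposition}

This is standard; see \cite{He} and \cite[Section~9.1]{Ri}. The bound on $u$ comes from the scalar inequality $(\partial_t-\partial_x^2)|u|^2\le-2u\cdot\nabla V(u)$ and \eqref{coerc}. The last assertion follows from interior parabolic estimates \cite{LSU}, since $\nabla V$ is $C^1$.

From now on, \emph{assume that $e=0$}, after a translation in $\rr^d$. On each bounded subset of $\rr^d$ there is then a constant $M$ such that
\begin{equation}\label{quad}
|\nabla V(p)|\le M|p|\quad\text{and}\quad|V(p)|\le M|p|^2 .
\end{equation}
If $w\in H^1_b$ and $w,w'$ are bounded, then $w\in H^1_s$ for $0<s\le b$, and by dominated convergence
\begin{equation}\label{cont}
s\mapsto\EE_s[w]\ \text{ is continuous on }(0,b].
\end{equation}
Besides the energy, two functionals will be used:
\[
\GG_s[w]=\int_\rr e^{sx}|w'|^2dx,\qquad
\DD_s[w]=\int_\rr e^{sx}\,|w''+sw'-\nabla V(w)|^2dx .
\]
For a solution $u$, the values of $\EE_s$, $\GG_s$, $\DD_s$ at $u(\cdot,t)$ are denoted by $E_s(t)$, $G_s(t)$, $D_s(t)$. All three are thus computed in the laboratory frame, and $D_s(t)=\int e^{sx}|u_t+su_x|^2dx$.

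\subsection{Poincar\'e inequalities in weighted Sobolev spaces}

\begin{lemma}[Poincar\'e inequalities]
For $w\in H^1_s$,
\begin{equation}\label{poincare}
\frac{s^2}{4}\int_\rr e^{sx}|w|^2dx\le\GG_s[w]
\qquad\text{and}\qquad
\sup_{x\in\rr}\,s\,e^{sx}|w(x)|^2\le\GG_s[w].
\end{equation}
\end{lemma}

\begin{proof}
The function $z=e^{sx/2}w$ is in $H^1(\rr)$, so $\int z\cdot z'=0$ and
\begin{equation}\label{conj}
\GG_s[w]=\int_\rr\Bigl|z'-\frac s2z\Bigr|^2=\int_\rr\Bigl(|z'|^2+\frac{s^2}4|z|^2\Bigr).
\end{equation}
This gives the first inequality. For the second, note that the right-hand side is at least $s\int|z||z'|\ge s\sup|z|^2$.
\end{proof}

\subsection{Time derivative of the energy}

The next statement is classical \cite{Mu,GR}; a proof is included for completeness.

\begin{proposition}[time derivative of the energy]\label{prop:energy}
Let $u$ be a solution with $u(\cdot,0)\in H^1_s$. Then $u(\cdot,t)$ is in $H^1_s$ for all $t\ge0$ and in $H^2_s$ for almost all $t$. The function $E_s$ is locally absolutely continuous, and almost everywhere
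\begin{equation}\label{energy}
E_s'=s^2E_s-D_s,\qquad\text{that is,}\qquad\bigl(e^{-s^2t}E_s\bigr)'=-e^{-s^2t}D_s .
\end{equation}
In particular, if $E_s$ is negative at some time, it stays negative.
\end{proposition}

\begin{proof}
Let $\Gamma_t$ be the heat kernel. Iterating Duhamel's formula, with \eqref{quad} and the boundedness of $u$, gives $|u(\cdot,t)|\le e^{Mt}\,\Gamma_t*|u(\cdot,0)|$. Put $z(\xi,t)=e^{s\xi/2}u(\xi+st,t)$. Since $e^{s\xi/2}\Gamma_t(\xi+st)=e^{-s^2t/4}\Gamma_t(\xi)$, it follows that $\|z(\cdot,t)\|_{L^2}\le e^{Mt}\|z(\cdot,0)\|_{L^2}$. Now $z$ solves
\[
z_t-z_{\xi\xi}=f,\qquad f=-\frac{s^2}4z-e^{s\xi/2}\nabla V(e^{-s\xi/2}z),
\]
with $z(\cdot,0)\in H^1(\rr)$ and, by \eqref{quad}, $f\in L^2(\rr\times(0,T))$ for every $T$. For such data the $L^2$ theory of the heat equation (take the Fourier transform in $\xi$) shows that $z\in C([0,T],H^1)$, that $z_t,z_{\xi\xi}\in L^2(\rr\times(0,T))$, and that $\frac12\int|z_\xi|^2$ is absolutely continuous with derivative $-\int z_{\xi\xi}\cdot z_t$. By \eqref{conj},
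\[
e^{-s^2t}E_s(t)=\int_\rr\Bigl(\frac12|z_\xi|^2+\frac{s^2}8|z|^2+e^{s\xi}V(e^{-s\xi/2}z)\Bigr)d\xi .
\]
The last two terms of the integrand have total time derivative $-f\cdot z_t$, which is integrable on $\rr\times(0,T)$. So $e^{-s^2t}E_s$ is absolutely continuous on $[0,T]$, with derivative
\[
-\int_\rr(z_{\xi\xi}+f)\cdot z_t=-\int_\rr|z_t|^2=-e^{-s^2t}D_s(t).\qedhere
\]
\end{proof}

\subsection{Lower bound on the dissipation}

\begin{lemma}[energy as a scalar product]\label{lem:virial}
For every bounded $w\in H^2_s$,
\begin{equation}\label{virial}
s\,\EE_s[w]=\int_\rr e^{sx}\,w'\cdot\bigl(w''+sw'-\nabla V(w)\bigr)dx,
\end{equation}
and therefore
\begin{equation}\label{CS}
s^2\,\EE_s[w]^2\le\GG_s[w]\,\DD_s[w].
\end{equation}
\end{lemma}

\begin{proof}
The function $F=e^{sx}\bigl(\frac12|w'|^2-V(w)\bigr)$ satisfies
\[
F'=e^{sx}\,w'\cdot\bigl(w''+sw'-\nabla V(w)\bigr)-s\,e^{sx}\Bigl(\frac12|w'|^2+V(w)\Bigr).
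\]
By \eqref{quad}, $F$ and $F'$ are integrable, so $\int F'=0$. This is \eqref{virial}, and the Cauchy--Schwarz inequality gives \eqref{CS}.
\end{proof}

\section{Proof of the main result}

\subsection{Set-up}

Let $u$ be as in Theorem~\ref{thm}, write $c=\cvar[u]$, and pick $c_0\in(\clin,c)$. Since $\mu_1>-c_0^2/4$, one can fix $\delta>0$ so small that Proposition~\ref{prop:manifold} applies and
\begin{equation}\label{Vlow}
V(p)\ge-\frac{c_0^2}{8}|p|^2\quad\text{for }|p|\le\delta .
\end{equation}
Choose two speeds $a\in\Cvar$ and $b\in(c,\cdec[u])$ so close to $c$ that
\begin{equation}\label{ab}
(1-\kappa)\,b\le a,\qquad\text{where}\quad\kappa=\frac14\Bigl(1-\frac{c_0^2}{a^2}\Bigr)>0 .
\end{equation}
This is possible because $c=\sup\Cvar$ and $\kappa$ has a positive limit as $a\to c$. Put $K=|\Vmin|/a$.

By Propositions~\ref{prop:standard} and~\ref{prop:energy}, the origin of time can be moved forward so that $u$, $u_x$, $u_{xx}$, $u_t$ are bounded and uniformly continuous on $\rr\times[0,+\infty)$, and so that $u(\cdot,t)\in H^1_b$ and $E_a(t)<0$ for all $t\ge0$. The definition of $c$ gives $E_s(t)\ge0$ for $c<s\le b$, and \eqref{cont} extends this to $s=c$. Thus $a<c<b$ and
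\begin{equation}\label{signs}
E_a(t)<0,\qquad E_c(t)\ge0,\qquad E_b(t)\ge0\qquad\text{for all }t\ge0 .
\end{equation}

\subsection{Invasion point}

By \eqref{poincare}, $u(x,t)\to0$ as $x\to+\infty$, so the closed set $\Sigma(t)=\{x:|u(x,t)|\ge\delta\}$ is bounded above. For $s\in[a,b]$, inequalities \eqref{Vlow} and \eqref{poincare} give
\begin{equation}\label{prelow}
E_s(t)\ge\frac12\Bigl(1-\frac{c_0^2}{s^2}\Bigr)G_s(t)-|\Vmin|\int_{\Sigma(t)}e^{sx}dx .
\end{equation}
Since $E_a(t)<0$, the set $\Sigma(t)$ is not empty. Define the \emph{invasion point}, the solution seen from this point, and the \emph{energy at the invasion point} by
\[
\bar x(t)=\max\Sigma(t),\qquad
\hat u(y,t)=u(\bar x(t)+y,t),\qquad
\hat E_s(t)=\EE_s[\hat u(\cdot,t)]=e^{-s\bar x(t)}E_s(t).
\]
No regularity of $\bar x$ is needed before the end of Section~\ref{sec:conv}. By construction $|\hat u(0,t)|=\delta$ and $|\hat u(y,t)|<\delta$ for $y>0$. Multiplying \eqref{prelow} by $e^{-s\bar x(t)}$ yields
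\begin{equation}\label{low}
2\kappa\,\GG_s[\hat u(\cdot,t)]\le\hat E_s(t)+K\qquad\text{for }s\in[a,b],\ t\ge0 .
\end{equation}

\subsection{Scheme of the end of the proof}

Section~\ref{sec:relax} shows that, along times at which $\hat E_b$ is bounded, the solution approaches pushed fronts and $\hat E_a$ stays away from $0$. Section~\ref{sec:bound} deduces that $\hat E_b$ is bounded at all times, by means of the quotient $R=E_b/|E_a|^{b/a}$.

To see the meaning of $R$, regard $\frac1a\ln|E_a|$ and $\frac1b\ln E_b$ as two positions on the line; their difference is $\frac1b\ln R$. The first moves at a speed at least $a$, and is never far ahead of $\bar x$. The second moves at a speed at most $(1-\kappa)b\le a$ whenever it is far ahead of $\bar x$. It therefore cannot run away from the first.

\subsection{Relaxation}\label{sec:relax}

\begin{proposition}[relaxation along times of bounded energy]\label{prop:relax}
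Let $t_n\to+\infty$ be times such that $\hat E_b(t_n)$ is bounded. Then there is $p\in\UU$ such that, along a subsequence,
\[
\hat u(\cdot,t_n)\to\phi_p\ \text{ in }C^2_{\mathrm{loc}}(\rr)
\qquad\text{and}\qquad
\hat E_a(t_n)\to\EE_a[\phi_p]<0 .
\]
\end{proposition}

\begin{proof}
\emph{Compactness.} By the Arzel\`a--Ascoli theorem, a subsequence of $w_n=\hat u(\cdot,t_n)$ converges in $C^2_{\mathrm{loc}}$ to a function $\phi$. Both $\phi$ and $\phi'$ are bounded, $|\phi(0)|=\delta$, and $|\phi|\le\delta$ on $[0,+\infty)$. By \eqref{low} and \eqref{poincare}, the sequence $(w_n)$ is bounded in $H^1_b$, so $\phi\in H^1_b$ by Fatou's lemma. In view of \eqref{quad}, the densities $h_n=\frac12|w_n'|^2+V(w_n)$ satisfy $|h_n|\le C$ and $\int e^{by}|h_n|\le C$, with $C$ independent of $n$. Hence, for $0<s<b$ and $L>0$,
\[
\int_{|y|\ge L}e^{sy}|h_n|\,dy\le\frac Cs\,e^{-sL}+Ce^{-(b-s)L}.
\]
Together with local convergence, this gives
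\begin{equation}\label{limE}
\hat E_s(t_n)\to\EE_s[\phi]\qquad\text{for every }s\in(0,b).
\end{equation}

\emph{The energy at the speed $c$ tends to $0$.} If $s\in\Cvar$, then $E_s(t_n)<0$ for large $n$, so $\EE_s[\phi]\le0$ by \eqref{limE}. Letting $s$ tend to $c$ within $\Cvar$ and using \eqref{cont} gives $\EE_c[\phi]\le0$. But $\hat E_c(t_n)\ge0$ by \eqref{signs}. So \eqref{limE} forces $\hat E_c(t_n)\to0$.

\emph{The limit is a pushed front.} Integrate \eqref{energy}, for $s=c$, over $[t_n,t_n+1]$. Since $E_c(t_n+1)\ge0$,
\[
\int_0^1\!\!\int_\rr e^{cy-c^2\tau}\,|u_t+cu_x|^2\bigl(\bar x(t_n)+y,t_n+\tau\bigr)\,dy\,d\tau\le\hat E_c(t_n)\to0 .
\]
As $u_t+cu_x$ is uniformly continuous, $(u_t+cu_x)(\bar x(t_n)+y,t_n)\to0$ for every $y$. By \eqref{pde}, this says that $w_n''+cw_n'-\nabla V(w_n)\to0$ pointwise, so $\phi$ solves \eqref{ode}. By \eqref{poincare}, $\phi(y)=O(e^{-by/2})$; thus $\phi$ satisfies \eqref{steep} and is not constant. Proposition~\ref{prop:manifold} gives $\phi=\phi_p$ with $p=\phi(0)$, and $p\in\UU$ because a bounded wave is a front (Lemma~\ref{lem:left}).

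Finally, $\phi\in H^2_a$ by \eqref{ode} and \eqref{quad}, and \eqref{virial} reads $a\,\EE_a[\phi]=(a-c)\,\GG_a[\phi]<0$.
\end{proof}

\subsection{Uniform upper bound on the energy at the invasion point}\label{sec:bound}

\begin{proposition}[bound on the energy at the invasion point]\label{prop:bound}
The function $\hat E_b$ is bounded on $[0,+\infty)$.
\end{proposition}

\begin{proof}
Consider
\[
R(t)=\frac{E_b(t)}{|E_a(t)|^{b/a}}=\frac{\hat E_b(t)}{|\hat E_a(t)|^{b/a}} .
\]
By the first expression and \eqref{signs}, $R$ is nonnegative and locally absolutely continuous. By \eqref{low}, $-K\le\hat E_a<0$, so that $0\le\hat E_b\le K^{b/a}R$. It is therefore enough to bound $R$. There are two kinds of times.

\emph{Case 1: $\hat E_b(t)\le K$.} There are $T$ and $\varepsilon>0$ such that $|\hat E_a(t)|\ge\varepsilon$ at every such time $t\ge T$. Otherwise there would be times $t_n\to+\infty$ with $\hat E_b(t_n)\le K$ and $\hat E_a(t_n)\to0$, contrary to Proposition~\ref{prop:relax}. Hence $R(t)\le R_0:=K\varepsilon^{-b/a}$ at every such time $t\ge T$.

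\emph{Case 2: $\hat E_b(t)>K$.} Then \eqref{low} gives $\kappa G_b(t)\le E_b(t)$, and $E_b(t)>0$. At almost every such time, \eqref{CS} thus yields $D_b\ge\kappa b^2E_b$. By \eqref{energy} and \eqref{ab},
\[
\frac{E_b'}{E_b}\le(1-\kappa)b^2\le ab,
\qquad\text{whereas}\qquad
\frac{|E_a|'}{|E_a|}=a^2+\frac{D_a}{|E_a|}\ge a^2 .
\]
Therefore $R'/R\le ab-\frac ba\,a^2=0$.

Every time $t>T$ with $R(t)>R_0$ belongs to Case~2, so $R'\le0$ almost everywhere on the open set of these times. Consequently $R\le\max(R_0,R(T))$ on $[T,+\infty)$. On $[0,T]$, $R$ is bounded by continuity.
\end{proof}

\subsection{Convergence and proof of Theorem \ref{thm}}\label{sec:conv}

By Propositions~\ref{prop:relax} and~\ref{prop:bound}, every sequence of times tending to $+\infty$ has a subsequence $(t_n)$ such that
\begin{equation}\label{sub}
\hat u(\cdot,t_n)\to\phi_p\ \text{ in }C^2_{\mathrm{loc}}(\rr),\quad\text{for some }p\in\UU .
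\end{equation}
In particular $\UU$ is nonempty. Put $p(t)=u(\bar x(t),t)\in\partial B(0,\delta)$. It remains to check the three limits of Definition~\ref{def:invasion}.

\emph{Limits \textup{(b)} and \textup{(c)}.} It suffices to check them along sequences satisfying \eqref{sub}. Then $p(t_n)\to p$, which gives (b). By continuity of $g$ and continuous dependence on initial data, $\phi_{p(t_n)}$ is defined on $[-L,+\infty)$ for large $n$ and converges to $\phi_p$ locally uniformly. So $\hat u(\cdot,t_n)-\phi_{p(t_n)}\to0$ uniformly on $[-L,L']$ for every $L'>0$. On $[L',+\infty)$, both terms are small for large $L'$, uniformly in $n$. Indeed $|\phi_{p(t_n)}(y)|\le\delta e^{-\lambda y}$ by \eqref{decay}, and $|\hat u(y,t)|\le Ce^{-by/2}$ by \eqref{poincare}, \eqref{low} and Proposition~\ref{prop:bound}. This proves (c).

\emph{Limit \textup{(a)}.} From \eqref{sub}, \eqref{ode} and \eqref{decay},
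\begin{equation}\label{edge}
\lim_{t\to+\infty}(u_t+cu_x)(\bar x(t),t)=0,\qquad
\limsup_{t\to+\infty}\,(u\cdot u_x)(\bar x(t),t)\le-\lambda\delta^2 .
\end{equation}
Let $t_0$ be so large that $(u\cdot u_x)(\bar x(t_0),t_0)<0$. The implicit function theorem provides $\eta>0$ such that, for $t$ near $t_0$, the equation $|u(x,t)|^2=\delta^2$ has exactly one root $x(t)$ with $|x(t)-\bar x(t_0)|<\eta$, and this root is a $C^1$ function of $t$. The supremum of $|u(\cdot,t)|$ over $[\bar x(t_0)+\eta,+\infty)$ is less than $\delta$ for $t=t_0$, hence also for $t$ near $t_0$, since $u_t$ is bounded. So $\bar x(t)=x(t)$ near $t_0$. Thus $\bar x$ is $C^1$ for large times, and by \eqref{edge}
\[
\bar x'(t)-c=-\frac{u\cdot(u_t+cu_x)}{u\cdot u_x}(\bar x(t),t)\to0 .
\]
Any $C^1$ function $\tilde x$ that coincides with $\bar x$ for large times meets all the requirements of Definition~\ref{def:invasion}. Theorem~\ref{thm} is proved.\qed

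\appendix
\section{Some properties of the profiles of pushed travelling waves}\label{app}

This appendix proves the two classical facts about the differential system \eqref{ode} that were used above. As before, $e=0$.

\subsection{Asymptotics at the left end of space}

\begin{lemma}[bounded waves are fronts]\label{lem:left}
If the profile $\phi$ of a pushed wave is defined on $\rr$, and $\phi$ and $\phi'$ are bounded, then $\phi$ is the profile of a pushed front.
\end{lemma}

\begin{proof}
The bounded function $H=\frac12|\phi'|^2-V(\phi)$ satisfies $H'=-c|\phi'|^2$, so $\phi'\in L^2(\rr)$. By \eqref{ode}, $\phi''$ and $\phi'''$ are bounded. It follows that $\phi'\to0$, and then that $\phi''\to0$, at both ends of $\rr$. Thus $H(+\infty)=0$ and, as $\xi\to-\infty$,
\[
\nabla V(\phi(\xi))\to0,\qquad V(\phi(\xi))\to V_{-\infty}:=-c\int_\rr|\phi'|^2<0 .
\]
Every limit point of $\phi$ at $-\infty$ is therefore a critical point at the level $V_{-\infty}$. Since $\phi$ is bounded, the claim follows.
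\end{proof}

\subsection{Local steep stable manifold}

\begin{proof}[Proof of Proposition~\ref{prop:manifold}]
This is the Lyapunov--Perron argument. Let $A=D^2V(0)$ and $B=(A+\frac{c^2}4I)^{1/2}$. The symmetric matrix $B$ has least eigenvalue $\beta=(\mu_1+c^2/4)^{1/2}>0$. Take any $\delta$ such that $\|D^2V-A\|\le\beta^2/4$ on $\bar B(0,\delta)$. Let $\pi$ be the nearest-point projection onto this ball, and $N=(\nabla V-A)\circ\pi$. Then $N(0)=0$, the map $N$ is $\beta^2/4$-Lipschitz on $\rr^d$, and the system
\begin{equation}\label{trunc}
\phi''+c\phi'=A\phi+N(\phi)
\end{equation}
coincides with \eqref{ode} in the ball. In terms of $z=e^{c\xi/2}\phi$ it reads $z''=B^2z+n_z$, where $n_z(\xi)=e^{c\xi/2}N(e^{-c\xi/2}z(\xi))$. The bounded solutions on $[0,+\infty)$ with $z(0)=p$ are the bounded continuous solutions of
\[
z(\xi)=e^{-\xi B}p-\int_0^{+\infty}k(\xi,\zeta)\,n_z(\zeta)\,d\zeta,
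\qquad
k(\xi,\zeta)=\frac12\int_{|\xi-\zeta|}^{\xi+\zeta}e^{-rB}dr ,
\]
where $k$ is the Dirichlet Green function of $-\partial_\xi^2+B^2$. Since $\|k(\xi,\zeta)\|\le e^{-\beta|\xi-\zeta|}/(2\beta)$, the right-hand side is a contraction of ratio $1/4$ for the supremum norm. For each $p\in\rr^d$ there is thus exactly one such solution $z_p$; moreover $z_0=0$ and $\|z_p-z_{p'}\|_\infty\le\frac43|p-p'|$.

In other words, \eqref{trunc} has exactly one solution with $\phi(0)=p$ and $\phi=O(e^{-c\xi/2})$ on $[0,+\infty)$. Its derivative at $0$ is
\[
g(p)=-\Bigl(\frac c2I+B\Bigr)p-\int_0^{+\infty}e^{-\zeta B}n_{z_p}(\zeta)\,d\zeta .
\]
The integral is a $\beta/3$-Lipschitz function of $p$ that vanishes at $0$. So $g$ is continuous, and $p\cdot g(p)\le-\lambda|p|^2$ with $\lambda=(c+\beta)/2$. Uniqueness, applied to the translates of $\phi$, gives $\phi'=g(\phi)$ on $[0,+\infty)$, whence $|\phi(\xi)|\le|p|e^{-\lambda\xi}$.

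If $|p|\le\delta$, this solution stays in the ball, so it solves \eqref{ode} on $[0,+\infty)$ and satisfies \eqref{steep} and \eqref{decay}. Conversely, a solution as in assertion~2 solves \eqref{trunc} on $[0,+\infty)$ and is $O(e^{-c\xi/2})$ there, so $q=g(p)$ by uniqueness.
\end{proof}

\end{document}
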